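\documentclass[12pt]{article}
\usepackage{hyperref,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fac}{\mathcal{F}}

\begin{document}

\title{Homogeneous multilinear formulas for symmetric polynomials: beyond counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen both lower bounds of Hrube\v{s} and Yehudayoff on homogeneous multilinear formulas for the elementary symmetric polynomials $S^k_n$, over every field, and give matching monotone formulas in wide ranges of the parameters.
For $n^{\eps}\le k\le n/2$ and every product-depth $d\le\log k$, the optimal size is $2^{\Theta(d\,(k\log(n/k)\log^{d-1}n)^{1/d})}$.
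With no bound on the depth, we determine the number of leaves per variable, up to a constant in the exponent, for all $k\le(\log n)^{O(1)}$. For example, $S^{\log n}_n$ has complexity $n\,2^{\Theta(\sqrt{\log n\log\log n})}$.
For monotone noncommutative formulas we determine this number for all $k\le n/2$.
\end{abstract}

\section{Introduction}

What is the cost of computing $S^k_n$ by a formula that is both homogeneous and multilinear?
Over large fields there are multilinear formulas of size $O(n^2)$, due to Ben-Or (see \cite{SW}). In characteristic zero there are homogeneous formulas of size $k^{O(\log k)}n$ \cite{HY}. The main theorem of Hrube\v{s} and Yehudayoff \cite{HY} concerns the two restrictions together:

\smallskip
\emph{$(\star)$ \ \ for $n\ge 2k$, a homogeneous multilinear formula for $S^k_n$ has size $k^{\Omega(\log k)}n$, and size $2^{\Omega(k^{1/d})}n$ if its product-depth is $d$.}
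\smallskip

Their proof counts monomials, as does the earlier monotone bound of Shamir and Snir \cite{ShamirSnir}. It therefore applies to any polynomial with the same monomials as $S^k_n$. Shpilka \cite{Shpilka} showed that one such polynomial has monotone formulas of size essentially $k^{O(\log k)}n$. So counting cannot take the first bound much further.

We give two arguments that use the actual coefficients of $S^k_n$. The first evaluates the formula at common zeros of its subformulas, and improves the first bound in $(\star)$. The second combines counting with partial derivatives, and improves the second bound.

\subsection{Results}

We use the model of \cite{HY}. A \emph{formula} over a field $\F$ is a tree of sum and product nodes, whose leaves carry variables or elements of $\F$. Its \emph{size} is the number of leaves. Its \emph{product-depth} is the maximal number of product nodes between a leaf and the root. We write $\wh u$ for the polynomial computed at a node $u$. A formula is \emph{homogeneous}, or \emph{multilinear}, if all the $\wh u$ are. A real formula is \emph{monotone} if its constants are nonnegative. Finally,
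\[S^k_n=\sum_{i_1<\dots<i_k}x_{i_1}\cdots x_{i_k}.\]

Let $L(k,n)$ be the least size of a homogeneous multilinear formula for $S^k_n$, and $L_d(k,n)$ the least size with product-depth at most $d$. Throughout, $n\ge 2k\ge4$, logarithms are binary, and
\[N=\log n,\qquad K=\log k .\]
Implied constants are absolute unless stated otherwise. Define
\[
\lambda=\begin{cases} k\log(2N/k^2) & \text{if } k\le\sqrt N,\\[2pt]
\sqrt{N\log(2k^2/N)} & \text{if } k>\sqrt N,\end{cases}
\qquad
\Lambda=\begin{cases}\lambda & \text{if } k\le N,\\[2pt]
K\sqrt{N/\log(2+N/K^2)} & \text{if } k>N.\end{cases}
\]

\begin{thm}\label{thm: lb}
The following hold over every field.
\begin{enumerate}
\item $L(k,n)\ge \frac n2\cdot k^{\Omega(\log k)}\cdot 2^{\Omega(\lambda)}$.
\item If $1\le d\le\log k$ and $\nu=\min\{\log(n/k),\,k^{1/(2d)}\log k\}$, then
\[L_d(k,n)\ge 2^{\Omega\left(d\,(k\,\nu\log^{d-1}k)^{1/d}\right)}.\]
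\item If $1\le d\le k-2$, then $L_d(k,n)\ge\frac{n}{40k}\left(\frac{n}{8k}\right)^{1/d}$.
\end{enumerate}
\end{thm}

The formulas in the next theorem use no constants and multiply variables in increasing order. They are thus monotone, homogeneous and multilinear, and they remain correct over every field and for noncommuting variables.

\begin{thm}\label{thm: ub}
The polynomial $S^k_n$ has
\begin{enumerate}
\item a formula of size $n\cdot k^{O(\log k)}\cdot2^{O(\Lambda)}$, and
\item for every $d\ge1$, a formula of product-depth at most $d$ and size
\[2^{O\left(d\,(k\log(n/k)\log^{d-1}n)^{1/d}+d\log n\right)}.\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: tight}
Fix $A,\eps>0$. Over every field, with constants depending only on $A$ and $\eps$:
\begin{enumerate}
\item if $k\le(\log n)^A$ or $k\ge2^{\sqrt{\log n}}$, then $\log(2L(k,n)/n)=\Theta(\log^2k+\lambda)$;
\item if $k\ge n^{\eps}$ and $1\le d\le\log k$, then
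\[\log L_d(k,n)=\Theta\left(d\,\big(k\log(n/k)\log^{d-1}n\big)^{1/d}\right).\]
\end{enumerate}
\end{cor}

For $k=\log n$, the bounds of \cite{HY} place $L(k,n)$ between $n\,2^{\Omega((\log\log n)^2)}$ and $O(n^3)$. We obtain $n\,2^{\Theta(\sqrt{\log n\log\log n})}$. For bounded depth, the exponent $k^{1/d}$ in $(\star)$ is replaced by the correct one:
\[L_d(k,n)=n^{\Theta(dk^{1/d})}\ \text{ for } n^\eps\le k\le n^{1-\eps},\qquad
L_d(n,2n)=2^{\Theta(dn^{1/d}\log^{1-1/d}n)}.\]
Since $\Lambda=O(K\sqrt N)=O(K^2+N)$, Theorem~\ref{thm: ub} also provides the monotone formulas of size $\mathrm{poly}(n)\,k^{O(\log k)}$ asked for in \cite{HY}.

Between the two ranges in the first part of Corollary~\ref{cor: tight}, our bounds do not match. We can close this gap when the variables do not commute.

\begin{thm}\label{thm: nc}
If $s$ is the least size of a monotone noncommutative formula for $S^k_n$, then $\log(2s/n)=\Theta(\log^2k+\Lambda)$, for all $2\le k\le n/2$.
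\end{thm}

We know of no earlier improvement of $(\star)$ in these ranges, apart from product-depth one, which was treated by Nisan and Wigderson \cite{NW}. Related lower bounds are known for depth-four formulas of small bottom fan-in \cite{FLMS}, and for weighted and noncommutative homogeneous formulas \cite{FLST}. There is also a quadratic bound for general formulas when $k=n/10$ \cite{CKSV}.

Several ingredients are borrowed. Common zeros of a few polynomials are used for lower bounds in \cite{Kumar,CKSV}. The subtree spanned by a few variables is the basic object of Nechiporuk's method and of its algebraic form \cite{Kalorkoti}. The rank measure of Section~\ref{sec: depth} is that of \cite{NW}. The idea that every factor of a product loses a small probability appears in \cite{HY,RY,KS}.

\section{Lower bounds}

\subsection{Technical estimates}

We start with the meaning of $\lambda$.

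\begin{lem}\label{lem: lambda}
Let $\lambda^*=\min_{r\ge1}\{\log\binom{k+r}{r}+N/r\}$, where $r$ ranges over integers. Then $\lambda^*=\Theta(\lambda)$, and the minimum is attained up to a constant factor at $r_0=\lceil N/\lambda\rceil$.
\end{lem}

\begin{proof}
The first summand increases with $r$ and the second decreases. It therefore suffices to show that both are $\Theta(\lambda)$ at $r_0$. Since $\lambda=O(N)$, we have $r_0=\Theta(N/\lambda)$, which settles the second summand.

For the first, recall that $\log\binom{a+b}{a}=\Theta(a\log(2b/a))$ for $1\le a\le b$. If $x=N/k^2\ge1$, then $r_0/k=\Theta(x/\log 2x)$, and the summand is $\Theta(k\log2x)=\Theta(\lambda)$. If $x=k^2/N>1$, then $k/r_0=\Theta(\sqrt{x\log2x})$, and the summand is $\Theta(r_0\log 2x)=\Theta(\lambda)$.
\end{proof}

Write $\pi_{m,p}(b)=\binom mb p^b(1-p)^{m-b}$. For $0<b<m$, Stirling's formula gives (see \cite[Chapter 10]{MS})
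\begin{equation}\label{eq: stirling}
\big(8b(1-b/m)\big)^{-1/2}\le\pi_{m,b/m}(b)\le\big(2\pi b(1-b/m)\big)^{-1/2}.
\end{equation}

\begin{lem}\label{lem: binomial}
If $p\le1/2$, then $\pi_{m,p}(b)\le(b+1)^{-1/2}$ for all $m,b\ge0$.
\end{lem}

\begin{proof}
Let $b\ge1$. As a function of $m$, $\pi_{m,p}(b)$ does not decrease while $m\le 2b$, so assume $m\ge2b$. As a function of $p$ it is largest at $b/m$. By \eqref{eq: stirling} it is at most $(\pi b)^{-1/2}\le(b+1)^{-1/2}$.
\end{proof}

The last estimate will be applied to the degrees along a path in a formula.

\begin{lem}\label{lem: path}
Let $1\le d\le2K$ and $1\le\nu\le k^{1/(2d)}K$. Let $\rho_1,\dots,\rho_d\ge1$ be reals with product $k$, and put
\[\kappa_j=\log(2\rho_1\cdots\rho_{j-1}),\qquad E=\rho_1\nu+\sum_{j=2}^d(\rho_j-1)\kappa_j .\]
Then $E\ge K^2/5$ and $E=\Omega(T)$, where $T=d\,(k\nu K^{d-1})^{1/d}$.
\end{lem}

\begin{proof}
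For $x\ge0$ we have $2x+x^2\le5(2^x-1)$. Taking $x=\log\rho_j$ and using $\kappa_j\ge1$ gives $\kappa_{j+1}^2-\kappa_j^2\le5(\rho_j-1)\kappa_j$. Summing over $j$ gives $5E\ge(K+1)^2-1\ge K^2$.

For $d=1$ we have $E=T$, so let $d\ge2$. Exchanging $\rho_j$ and $\rho_{j+1}$, for $j\ge2$, changes $E$ by
\[(\rho_j-1)\log\rho_{j+1}-(\rho_{j+1}-1)\log\rho_j.\]
As $(\rho-1)/\log\rho$ is increasing, this is nonpositive when $\rho_j\le\rho_{j+1}$. We may thus assume $\rho_2\ge\dots\ge\rho_d$. Then $\kappa_j\ge\frac{j-2}{d-1}K$, and so $\kappa_3\cdots\kappa_d\ge(K/e)^{d-2}$. Put
\[E'=\rho_1\nu+\sum_{j=2}^d\rho_j\kappa_j\le E+d(K+1)\le 21E .\]

If $\kappa_2\ge K/(4d)$, the inequality of arithmetic and geometric means gives
\[E'\ge d\big(k\nu\kappa_2(K/e)^{d-2}\big)^{1/d}\ge T/(4e).\]
Otherwise $\rho_1<k^{1/(4d)}$. Since $k^{1/(4d)}\ge K/(4d)$, we get $\rho_2\cdots\rho_d\ge k^{1-1/(2d)}K/(4d)$. The same inequality, applied to the last $d-1$ terms of $E'$, now gives
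\[E'\ge\frac{d-1}{8e}\,K\,k^{\frac1d+\frac1{2d(d-1)}}.\]
This is $\Omega(T)$, because the bound on $\nu$ implies $T\le dKk^{1/d+1/(2d^2)}$.
\end{proof}

\subsection{Factors of a formula}

Let $\Phi$ be a homogeneous multilinear formula for $S^k_n$. Apply the following operations for as long as possible:
\begin{itemize}
\item delete a summand that computes zero;
\item delete all summands of a nonzero sum whose degree differs from that of the sum (they cancel);
\item if $\wh u$ does not depend on $x_i$, replace $x_i$ by $0$ below $u$.
\end{itemize}
They preserve the output, homogeneity and multilinearity, and increase neither size nor product-depth. In the resulting \emph{normal form} no node computes zero, and a variable occurs below $u$ exactly when $\wh u$ depends on it. We then say that $u$ \emph{contains} the variable. By multilinearity, the children of a product node contain disjoint sets of variables. We assume normal form throughout this section.

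A product node is \emph{proper} if at least two of its children have positive degree. These children are called \emph{factors}. For a leaf $\ell$ labelled by a variable $x(\ell)$, let $\Fac(\ell)$ be the set of factors that are off the path from $\ell$ to the root, but whose parent is on it. Their degrees add up to $k-1$. Their sets of variables are pairwise disjoint and avoid $x(\ell)$. Put
\[P_\ell=c_\ell\prod_{u\in\Fac(\ell)}\wh u,\]
where $c_\ell$ is the product of the degree-zero children of the product nodes on the path.

Fix a child of maximal degree in each product node. Call $\ell$ \emph{heavy} if its path uses the fixed child at every product node. Induction on the formula gives
\begin{equation}\label{eq: expansions}
\frac{\partial S^k_n}{\partial x_i}=\sum_{\ell:\ x(\ell)=x_i}P_\ell ,
\qquad\qquad
S^k_n=\sum_{\ell\text{ heavy}}x(\ell)P_\ell .
\end{equation}

\subsection{Unbounded depth}

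We shall find a substitution that turns each $P_\ell$ in the first sum of \eqref{eq: expansions} into a single monomial, while the sum itself acquires many monomials. We may assume that $\F$ is algebraically closed.

For $Y\subseteq[n]$, let $G(Y)$ be the set of factors whose parent contains a variable indexed by $Y$. The path of a leaf has at most $k-1$ proper product nodes, and they have at most $2(k-1)$ factors in total. Hence, if each variable indexed by $Y$ labels at most $D$ leaves,
\begin{equation}\label{eq: few}
|G(Y)|\le2kD|Y| .
\end{equation}

\begin{lem}\label{lem: additive}
Let $z,w$ be vectors of length $n$ over a commutative $\F$-algebra, with $z$ supported in $Y$ and $w$ supported outside $Y$. Suppose that $\wh u(w)=0$ for every $u\in G(Y)$ not containing $x_i$. Then $\wh u(z+w)=\wh u(z)$ for every such $u$.
\end{lem}

\begin{proof}
We show by induction that $\wh v(z+w)=\wh v(z)+\wh v(w)$ for every node $v$ of positive degree not containing $x_i$. This is clear for leaves, sums and products that are not proper. It is also clear if $v$ contains no variable from $Y$, for then $\wh v(z)=0$ and $\wh v(z+w)=\wh v(w)$.

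In the remaining case, all factors $u$ of $v$ belong to $G(Y)$. They satisfy $\wh u(w)=0$, and so $\wh u(z+w)=\wh u(z)$ by induction. Multiplying, we get $\wh v(w)=0$ and $\wh v(z+w)=\wh v(z)$.
\end{proof}

Let $G$ be a family of homogeneous polynomials of positive degree, and let $i\notin Y$. A \emph{$G$-mask of $i$ in $Y$} is a vector $w\in\F^n$ supported in $Y$ such that
\begin{enumerate}
\item $g(w)=0$ for every $g\in G$ that does not depend on $x_i$, and
\item $S^a_n(w)=1$ for $a=0,1,\dots,k$.
\end{enumerate}

\begin{lem}\label{lem: mask}
In any $Z\subseteq[n]$, all but at most $|G|+k$ elements $i$ have a $G$-mask in $Z\setminus\{i\}$.
\end{lem}

\begin{proof}
Suppose that the set $Z'$ of exceptions is larger. The polynomials in $G$, together with $S^1_n,\dots,S^k_n$, are fewer than $|Z'|$ homogeneous polynomials of positive degree. They therefore have a common zero $z\ne0$ supported in $Z'$. After scaling, $z_i=-1$ for some $i\in Z'$.

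Let $w$ be $z$ with its $i$-th coordinate set to zero. If $g\in G$ does not depend on $x_i$, then $g(w)=g(z)=0$. Moreover, $0=S^a_n(z)=S^a_n(w)-S^{a-1}_n(w)$ for $1\le a\le k$. So $w$ is a mask of $i$, a contradiction.
\end{proof}

\begin{prop}\label{prop: scales}
Let $\Phi$ have size $s$ and product-depth $d$, and put $D=\lfloor2s/n\rfloor$. If an integer $r\ge1$ satisfies $8k(20kD)^r\le n$, then
\[D\ge\binom{k-1+r}{r}\qquad\text{and}\qquad d\ge\min\{k-1,r+1\}.\]
\end{prop}

\begin{proof}
1) We first find one index that has $r+1$ masks with disjoint supports. Let $X_0$ index the variables that label at most $D$ leaves, so that $|X_0|\ge n/2$. Note that $D\ge2$, as $s\ge n$.

For $t=0,\dots,r$ we choose $Y_t\subseteq X_t$ and $X_{t+1}\subseteq X_t\setminus Y_t$. Write $U_t=Y_0\cup\dots\cup Y_{t-1}$ and $G_t=\{\wh u:u\in G(U_t)\}$. We require that
\begin{itemize}
\item $|U_{t+1}|\le2k(5kD)^t$ and $|X_{t+1}|\ge|X_t|/4$;
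\item every element of $X_{t+1}$ has a $G_t$-mask in $Y_t$.
\end{itemize}
Put $M=2(|G_t|+k)$. By \eqref{eq: few}, $M\le4kD|U_t|+2k$. By induction, $|U_t|+M\le2k(5kD)^t$, and by the assumption on $r$ this is at most $n/4^{t+1}\le|X_t|/2$.

Choose a uniformly random $Z\subseteq X_t$ of size $M+1$ and a uniformly random $i\in Z$. By Lemma~\ref{lem: mask}, $i$ has a $G_t$-mask in $Z\setminus\{i\}$ with probability at least $1/2$. Hence there is a set $Y_t\subseteq X_t$ of size $M$ in which at least half of the elements of $X_t\setminus Y_t$ have a $G_t$-mask. These elements form $X_{t+1}$.

Fix $i\in X_{r+1}$, and let $w_t$ be a $G_t$-mask of $i$ in $Y_t$, for $t=0,\dots,r$.

\smallskip
2) Take new variables $y_0,\dots,y_r$, and consider the vector $\xi=y_0w_0+\dots+y_rw_r$. The $w_t$ have disjoint supports that avoid $i$. By the second property of masks,
\begin{equation}\label{eq: complete}
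\frac{\partial S^k_n}{\partial x_i}(\xi)=S^{k-1}_n(\xi)=\sum_{a_0+\dots+a_r=k-1}y_0^{a_0}\cdots y_r^{a_r}.
\end{equation}

Now let $\ell$ be a leaf labelled $x_i$, let $u\in\Fac(\ell)$, and let $v$ be the parent of $u$. If $v$ contains no variable from $U_{r+1}$, then $\wh u(\xi)=0$. Otherwise, let $t$ be least such that $v$ contains a variable from $Y_t$. For every $j>t$ we have $u\in G(U_j)$, and $u$ does not contain $x_i$. Lemma~\ref{lem: additive} with $Y=U_j$ gives
\[\wh u(y_0w_0+\dots+y_jw_j)=\wh u(y_0w_0+\dots+y_{j-1}w_{j-1}).\]
Apply this for $j=r,r-1,\dots,t+1$. Since $u$ contains no variable from $U_t$, we arrive at
\[\wh u(\xi)=\wh u(w_t)\,y_t^{\deg\wh u}.\]

Here $t$ depends only on $v$. So $P_\ell(\xi)$ is a scalar multiple of one monomial, which involves at most $d$ of the $y_t$. By \eqref{eq: expansions}, the polynomial \eqref{eq: complete} is a sum of at most $D$ such terms. It has $\binom{k-1+r}{r}$ monomials, and one of them involves $\min\{k-1,r+1\}$ variables.
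\end{proof}

\begin{cor}
Parts 1 and 3 of Theorem~\ref{thm: lb} are true.
\end{cor}

\begin{proof}
Put $\Delta=20kD$. Suppose first that some $r\ge1$ satisfies $8k\Delta^r\le n$, and take the largest. Then $n<\Delta^{r+2}$, so $N/r\le3\log\Delta$. Also
\[\binom{k+r}{r}\le(r+1)\binom{k-1+r}{r}\le\binom{k-1+r}{r}^2\le D^2 .\]
Hence $\lambda^*\le5\log\Delta$. If there is no such $r$, then $n<\Delta^2$, and taking $r=1$ in the definition of $\lambda^*$ gives the same bound.

By Lemma~\ref{lem: lambda}, $\lambda=O(K+\log(2s/n))$. By $(\star)$ and $s\ge n$, we have $K^2=O(\log(2s/n))$. Part 1 follows.

If $d\le k-2$, the conclusion of Proposition~\ref{prop: scales} fails for $r=d$. Thus $8k(20kD)^d>n$, and part 3 follows from $s\ge nD/2$.
\end{proof}

\subsection{Bounded depth}\label{sec: depth}

Let $k$ be even, and let $f$ be homogeneous and multilinear of degree $k$. Form the matrix whose rows and columns are indexed by the $(k/2)$-subsets of $[n]$. Its $(\sigma,\tau)$ entry is the coefficient of $\prod_{i\in\sigma}x_i\prod_{i\in\tau}x_i$ in $f$. Denote its rank by $\rk(f)$, so that $\rk(f+g)\le\rk(f)+\rk(g)$.

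We use Wilson's theorem \cite{Wilson}. For $t\le\min\{u,n-u\}$, the inclusion matrix of $t$-subsets against $u$-subsets of $[n]$ has rank $\sum\big(\binom ni-\binom n{i-1}\big)$ over $\F$. The sum is over those $0\le i\le t$ for which $\binom{u-i}{t-i}\ne0$ in $\F$. The matrix of $S^k_n$ is of this form with $t=k/2$ and $u=n-t$, and the index $i=t$ always contributes. Therefore
\begin{equation}\label{eq: wilson}
\rk(S^k_n)\ge\binom n{k/2}-\binom n{k/2-1}\ge\frac12\binom n{k/2}.
\end{equation}

The next lemma charges every factor of a product, with a separate charge for linear factors. Put $\omega(1)=\log(n/k)$, and $\omega(a)=\log(2a)$ for $a\ge2$.

\begin{lem}\label{lem: rank}
Let $k$ be even and $n\ge32k$. Let $f=f_1\cdots f_m$, where the $f_j$ are homogeneous multilinear polynomials in disjoint sets of variables, of degrees $k_j\ge1$ with sum $k$. Then
\[\rk(f)\le2\sqrt k\,\binom n{k/2}\,2^{-(\omega(k_1)+\dots+\omega(k_m))/16}.\]
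\end{lem}

\begin{proof}
Let $f_j$ have $n_j$ variables. Group the nonzero rows according to the numbers $a_j$ of variables that they take from each $f_j$. Up to zero columns, a group is a Kronecker product of $m$ matrices, of dimensions $\binom{n_j}{a_j}\times\binom{n_j}{k_j-a_j}$. Hence
\[\rk(f)\le\prod_{j=1}^m\ \sum_{a=0}^{k_j}\binom{n_j}{\min\{a,k_j-a\}}.\]

Put $p=k/(2n)$ and $z=p/(1-p)$, so that $z\le1/63$ and $z\le k/n$. We have $\binom{n_j}b=\pi_{n_j,p}(b)\,z^{-b}(1-p)^{-n_j}$ and $\min\{a,k_j-a\}=k_j/2-|a-k_j/2|$. Consequently
\[\rk(f)\le z^{-k/2}(1-p)^{-n}\prod_j\beta_j,\qquad
\beta_j=\sum_{a=0}^{k_j}z^{|a-k_j/2|}\,\pi_{n_j,p}(\min\{a,k_j-a\}).\]
By \eqref{eq: stirling}, $z^{-k/2}(1-p)^{-n}=\binom n{k/2}/\pi_{n,p}(k/2)\le2\sqrt k\binom n{k/2}$. It remains to show that $\beta_j\le2^{-\omega(k_j)/16}$.

If $k_j=1$, then $\beta_j\le2\sqrt z\le(k/n)^{1/16}$. If $k_j\ge2$, let $b=\lfloor k_j/2\rfloor$. Lemma~\ref{lem: binomial} gives $\pi_{n_j,p}(b-t)\le2^{t/2}(b+1)^{-1/2}$ for $0\le t\le b$. So $(b+1)^{1/2}\beta_j$ is at most
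\[1+2\sum_{t\ge1}(\sqrt2z)^t\quad\text{for even $k_j$},\qquad
2\sqrt z\sum_{t\ge0}(\sqrt2z)^t\quad\text{for odd $k_j$}.\]
Both numbers are below $1.05<2^{1/8}$. Since $b+1\ge\sqrt{k_j}$, we get $\beta_j\le k_j^{-1/8}\le(2k_j)^{-1/16}$.
\end{proof}

\begin{prop}\label{prop: depth}
Let $k$ be even and larger than a suitable absolute constant. Let $n\ge32k$ and $1\le d\le2K$, and define $\nu$ as in Theorem~\ref{thm: lb}. Then
\[\log L_d(k,n)=\Omega\big(d\,(k\nu K^{d-1})^{1/d}\big).\]
\end{prop}

\begin{proof}
Let $\Phi$ have size $s$ and product-depth at most $d$. By \eqref{eq: expansions} and \eqref{eq: wilson}, some heavy leaf $\ell$ satisfies
\[\rk(x(\ell)P_\ell)\ge\frac1{2s}\binom n{k/2}.\]
Let $k_1<\dots<k_e=k$ be the degrees of the proper product nodes on its path, where $e\le d$. Set $k_0=1$ and $\rho_j=k_j/k_{j-1}$ for $j\le e$, and set $\rho_j=1$ for $e<j\le d$.

Since $\ell$ is heavy, the factors off the path at the $j$-th of these nodes have degrees at most $k_{j-1}$. Their total degree is $k_j-k_{j-1}$. For $j=1$ they are linear, and together with $x(\ell)$ they are charged $\rho_1\log(n/k)\ge\rho_1\nu$. For $j\ge2$ they are charged at least $(\rho_j-1)\log(2k_{j-1})$. This is because $\omega(a)\ge\log(2a)$, and $\log(2a)/a$ is nonincreasing on the positive integers.

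The total charge is thus at least the number $E$ of Lemma~\ref{lem: path}. Lemma~\ref{lem: rank} gives $\log s\ge E/16-K/2-2$. As $E\ge K^2/5$ and $k$ is large, this is at least $E/32$. Lemma~\ref{lem: path} completes the proof.
\end{proof}

\begin{cor}
Part 2 of Theorem~\ref{thm: lb} is true.
\end{cor}

\begin{proof}
If $k$ is bounded, so is the exponent in the statement, and there is nothing to prove. Let $k$ be large.

A formula in normal form can be differentiated by $x_i$ at no cost. In each sum containing $x_i$, delete the summands that do not contain it, and then replace $x_i$ by $1$. This shows that $L_d(k,n)\ge L_d(k-1,n-1)$.

We can therefore pass to $k'=2\lfloor k/128\rfloor$ and $n'=n-k+k'$. These satisfy $n'/k'\ge32n/k$ and $d\le2\log k'$, so Proposition~\ref{prop: depth} applies. The values of $k$, $K$ and $\nu$ have decreased by at most constant factors.
\end{proof}

\section{Upper bounds and noncommutative formulas}

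For an interval $I$, let $S^j(I)$ be the elementary symmetric polynomial of degree $j$ in the variables indexed by $I$. In the identities below, zero terms and factors $S^0$ are omitted.

\subsection{Unbounded depth}

We follow a subinterval that holds almost all of a monomial, in the spirit of Brent's balancing of formulas \cite{Brent}. The degree inside it is guessed only once in every $\mu$ halvings.

\begin{lem}\label{lem: construction}
Let $1\le r\le2N$ be an integer and let $q\ge3$. Then $S^k_n$ has a formula without constants, multiplying in increasing order, in which every variable labels at most $C$ leaves, where
\[\log C\le2\log\binom{k+r}{r}+\frac Nr\cdot\frac K{\log q}+O\big(qK\log(kN)\big).\]
\end{lem}

\begin{proof}
Put $\mu=\lceil N/r\rceil$, and pad the variables with zeros to length $2^{r\mu}$. We recursively compute $S^j(X)$, where $X$ is a dyadic interval of length $2^t$ with $\mu\mid t$, and some of its variables may be set to zero. If $j=1$ we add up the variables. If $j\ge2$ and $t=0$ the polynomial is zero.

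Otherwise, let $\sigma$ be a $j$-subset of $X$. Since $q>2$, the dyadic intervals $B\subseteq X$ with $|\sigma\setminus B|\le j/q$ form a chain. Classify $\sigma$ by the smallest such $B$ of length at least $2^{t-\mu}$. Write $X_{<B}$ and $X_{>B}$ for the parts of $X$ on the two sides of $B$, and $B_0,B_1$ for the halves of $B$. Then
\begin{align*}
S^j(X)={}&\sum_{|B|=2^{t-\mu}}\ \sum_{a,a'}S^a(X_{<B})\,S^{j-a-a'}(B)\,S^{a'}(X_{>B})\\
&+\sum_{|B|>2^{t-\mu}}\ \sum_{a,a',b,b'}S^a(X_{<B})\,S^b(B_0)\,S^{b'}(B_1)\,S^{a'}(X_{>B}).
\end{align*}
Here $a+a'\le j/q$ in both lines. In the second line, $b+b'=j-a-a'$ and $b,b'<j-j/q$. The polynomials on $B_0,B_1,X_{<B},X_{>B}$ are computed as polynomials on $X$ with the other variables set to zero.

A fixed variable takes part in three kinds of recursive calls.
\begin{enumerate}
\item Calls on $B$. There is one for each pair $(a,a')$, and it lowers $t$ by $\mu$.
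\item Calls on $B_0$ or $B_1$. There are at most $\mu(k+1)^3$, each of degree less than $(1-1/q)j$.
\item Calls on $X_{<B}$ or $X_{>B}$. There are at most $2^{\mu+1}(k+1)^3$, each of degree at most $j/q$.
\end{enumerate}
Each leaf labelled by the variable corresponds to a sequence of calls that ends in degree one. The sequence has at most $r$ calls of the first kind. It has at most $q\ln k$ other calls, of which at most $K/\log q$ are of the third kind.

To specify the sequence, first list the pairs $(a,a')$ of its calls of the first kind, padded with zeros to $r$ pairs. The entries add up to at most $k$, so there are at most $\binom{k+r}{r}^2$ lists. Then, for each other call, give its kind, its identity, and the number of calls of the first kind before it. This takes $O(\log(kN))$ bits per call, and $\mu$ more bits for a call of the third kind. The bound on $C$ follows.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm: ub}]
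The size is at most $nC$, so we need $\log C=O(K^2+\Lambda)$.

If $k\le N$, take $q=\max\{3,k^{1/4}\}$ and $r=r_0$. By Lemma~\ref{lem: lambda}, the first two terms in Lemma~\ref{lem: construction} are $O(\lambda)$. The third is $O(k^{1/3}\log N)$. This is also $O(\lambda)$, since $\lambda\ge\frac12k\log N$ for $k\le N^{1/4}$, and $\lambda\ge\min\{k,\sqrt N\}$ always.

If $k>N$, put $Q=N/K^2$, $q=\max\{3,Q^{1/4}\}$ and $r=\lceil\sqrt{N/\log q}\,\rceil$. The first two terms are $O(K\sqrt{N/\log q})=O(\Lambda)$. The third is $O(qK^2)$. For $q=3$ this is $O(K^2)$. Otherwise $qK^2=K\sqrt N/Q^{1/4}=O(\Lambda)$.
\end{proof}

\subsection{Bounded depth}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm: ub}]
Let $W=\log(n/k)$ and $p=\lceil(kW/N)^{1/d}\rceil$. Consider $S^j(I)$ with $j\le k'$ and $|I|\le n'$. Fix a partition of $I$ into at most $p$ intervals of length at most $\lceil n'/p\rceil$.

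In a $j$-subset $\sigma$ of $I$, mark the elements whose rank in $\sigma$ is a multiple of $\lceil k'/p\rceil$. There are at most $p$ of them. Removing them cuts the partition into at most $2p$ intervals, each with at most $\lceil k'/p\rceil$ elements of $\sigma$. The \emph{pattern} of $\sigma$ consists of the marked elements and the numbers of elements of $\sigma$ in these intervals.

There are at most $(n+1)^{3p}$ patterns. The monomials with a given pattern add up to a product of at most $3p$ factors. These are the marked variables and one elementary symmetric polynomial for each interval.

Starting from $S^k_n$, expand in this way $d-1$ times. The remaining polynomials have degree at most $a=\lceil k/p^{d-1}\rceil$ and at most $a\lceil n/k\rceil$ variables. Write each as a sum of at most $(e\lceil n/k\rceil)^a$ monomials. The resulting formula has product-depth at most $d$, and the logarithm of its size is $O(dpN+aW)$. By the choice of $p$, $aW\le pN+W$. So this logarithm is $O(dpN)$, as required.
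\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: tight}]
For $N<k\le N^A$, both $\lambda$ and $\Lambda$ are $\Theta(\sqrt{N\log N})$. For $K\ge\sqrt N$, we have $\Lambda=O(K^2)$. This gives the first part.

If $k\ge n^\eps$, then $K\ge\eps N$ and $\nu\ge\eps\log(n/k)$. Also $k\log(n/k)\ge\eps N$, so the term $d\log n$ in Theorem~\ref{thm: ub} is absorbed by the other term. This gives the second part.
\end{proof}

\subsection{Noncommutative formulas}

\begin{proof}[Proof of Theorem~\ref{thm: nc}]
The upper bound is Theorem~\ref{thm: ub}. For the lower bound, let $\Phi$ be a monotone noncommutative formula for $S^k_n$ of size $s$. We may assume that it has fan-in two and no zero nodes. Each monomial of a node is then a subword of a monomial of $S^k_n$. In particular, $\Phi$ read commutatively is homogeneous and multilinear.

Theorem~\ref{thm: lb} therefore suffices unless $k\ge N^4$ and $Q=N/K^2$ exceeds a large constant. Assume both. We must show that $\log(2s/n)=\Omega(K\sqrt{N/\log Q})$. By setting variables to zero, we may take $n$ to be a power of two.

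\smallskip
1) \emph{Parse trees.} Let $v=v_1\times v_2$ be a proper product node. Let $\theta(v)$ be the largest index of a variable in $v_1$. All indices in $v_2$ are larger. Let $j(v)$ be the degree of $v_1$ plus the degrees of all left multiplicands hanging off the path from $v$ to the root.

For each monomial $\sigma=\{\sigma_1<\dots<\sigma_k\}$, fix a parse tree that produces it. This is a subtree that keeps one child of every sum and both children of every product. If $v$ belongs to it, then
\begin{equation}\label{eq: threshold}
\sigma_{j(v)}\le\theta(v)<\sigma_{j(v)+1}.
\end{equation}
Consider the leaves of $\sigma_{l+1},\dots,\sigma_{l+a}$, where $a\ge2$. On the path from the root to any one of them, their lowest common ancestor is the first proper product node with $l<j(v)<l+a$.

\smallskip
2) \emph{A random monomial.} Put
\[r=\Big\lfloor\sqrt{N/\log Q}\Big\rfloor,\qquad m=2^{\lfloor N/(2r)\rfloor},\qquad q=\lceil8r/K\rceil,\qquad h=\Big\lfloor\frac K{4\log(2q)}\Big\rfloor .\]
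Our assumptions give $m\ge k$, $n/m^r\ge2k$, $2\le q\le9\sqrt Q\le9k^{1/8}$, and $h=\Omega(K/\log Q)$.

We grow a binary tree of \emph{clusters} $(B,a)$, where $B$ is an interval that will receive $a$ elements of $\sigma$. The root is $([n],k)$. A cluster is terminal if it has depth $r$, or if it is reached by $h$ left moves. Its elements are then $a$ consecutive integers, the first of which is uniform in the left half of $B$.

At any other cluster, cut $B$ into $m$ equal intervals, and make three independent uniform choices: an interval $B'$ in the left half, an interval $B''$ in the right half, and an integer $b\in[a/(2q),a/q]$. The left child is $(B',b)$ and the right child is $(B'',a-b)$.

Every cluster has $a\ge k(1-1/q)^r(2q)^{-h}\ge\sqrt k$. Hence there are always at least $k^{1/4}$ choices for $b$.

\smallskip
3) \emph{A random leaf.} Walk down the tree of clusters. Suppose that the current cluster is not terminal and consists of $\sigma_{l+1},\dots,\sigma_{l+a}$. Let $v$ be the lowest common ancestor of their leaves. Move left if $j(v)>l+b$, and right otherwise. At a terminal cluster, select the leaf of its first element.

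Fix a leaf $\ell$ labelled $x_i$. If $\ell$ is selected, then all visited intervals contain $i$. So $i$ determines the moves, and their number $T$. Reveal the random choices one visited cluster at a time. On arrival at a cluster we know $l$ and $a$. By step 1, these and $\ell$ determine $v$. Now use \eqref{eq: threshold}.
\begin{itemize}
\item A left move requires $i\in B'$ and $\theta(v)\in B''$. This has probability at most $\frac1m\cdot\frac4m$.
\item A right move requires $i\in B''$, and either $b=j(v)-l$ or $\theta(v)\in B'$. This has probability at most $\frac2m(k^{-1/4}+\frac2m)\le\frac1m\cdot6k^{-1/4}$.
\item The terminal cluster starts at $i$ with probability at most $2m^T/n$.
\end{itemize}
Note that $4/m\le6k^{-1/4}\le1$, and that the walk makes either $r$ moves or $h$ left moves. So $\ell$ is selected with probability at most
\[\frac2n\max\big\{(6k^{-1/4})^r,\ (4/m)^h\big\}.\]
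Some leaf is always selected. Hence
\[\log(2s/n)\ge\min\{r(K/4-3),\ h(\log m-2)\}=\Omega\big(K\sqrt{N/\log Q}\big).\qedhere\]
\end{proof}

\section{Summary}

The table lists the ranges in which the complexity of $S^k_n$ is now known up to a constant in the exponent. The first four rows hold for homogeneous multilinear formulas over any field, and also for monotone formulas. The lower bound in the third row is that of \cite{HY}.

\begin{center}
\small
\begin{tabular}{l l l}
Model & Range & Size\\[4pt]
Any depth & $k\le\sqrt{\log n}$ & $n\,(2\log n/k^2)^{\Theta(k)}$\\[4pt]
Any depth & $\sqrt{\log n}\le k\le(\log n)^{O(1)}$ & $n\,2^{\Theta(\sqrt{\log n\cdot\log(2k^2/\log n)})}$\\[4pt]
Any depth & $k\ge2^{\sqrt{\log n}}$ & $n\,k^{\Theta(\log k)}$\\[4pt]
Product-depth $d\le\log k$ & $k\ge n^{\eps}$ & $2^{\Theta(d(k\log(n/k)\log^{d-1}n)^{1/d})}$\\[4pt]
Monotone noncommutative & all $k\le n/2$ & $n\,k^{\Theta(\log k)}\,2^{\Theta(\Lambda)}$
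\end{tabular}
\end{center}

Two gaps remain. Between the second and third rows, our lower and upper bounds on $\log(2L/n)$ have orders $K^2+\sqrt{NK}$ and $K^2+\Lambda$. By Theorem~\ref{thm: nc}, a better monotone construction would have to use commutativity. For bounded depth and $k=n^{o(1)}$, the lower bound gains a factor $\log k$ at all levels but the lowest, whereas the construction pays $\log n$. We have not been able to answer the corresponding questions:
{\it
\begin{enumerate}
\item Is $\log(2L(k,n)/n)=\Theta(\log^2k+\Lambda)$ for all $2\le k\le n/2$?
\item For fixed $d\ge2$, is $L_d(k,n)=n^{\Omega(k^{1/d})}$ also when $k=n^{o(1)}$?
\end{enumerate}
}

\end{document}
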